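\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathds{R}}
\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\I}{\mathds{1}}

\begin{document}

\title[Viscosity solutions and sublinear L\'evy-type processes]{A short proof of the viscosity property for sublinear L\'evy(-type) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K\"uhn's theorem that a continuous orbit
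\begin{equation*}
u(t,x)=T_tf(x)=\sup_{\P\in\mathfrak{P}_x}\E_\P f(X_t)
\end{equation*}
of a sublinear Markov semigroup with uncertain semimartingale characteristics is a viscosity solution to the associated non-local Hamilton--Jacobi--Bellman equation. The idea is to raise the test function to its maximum outside a large ball, where the maximum principle then controls the operator. Two applications of a one-sided Dynkin formula finish the argument. No exit times, maximal inequality or computation of the generator are needed, and the growth condition on unbounded coefficients can be weakened to local tightness of the L\'evy measures. We also show that the theorem needs a mild condition on the truncation function, which holds for every continuous one.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The transition semigroup of a Markov process solves the Kolmogorov backward equation $\partial_tu=Au$. If the characteristics of the process are only known to lie in a family of L\'evy triplets $(b_\alpha(x),Q_\alpha(x),\nu_\alpha(x,dy))$, $\alpha\in I$, one maximizes over a set $\mathfrak{P}_x$ of possible laws and obtains sublinear operators
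\begin{equation}\label{eq-T}
T_tf(x):=\sup_{\P\in\mathfrak{P}_x}\E_\P f(X_t).
\end{equation}
The backward equation then turns into the Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq-hjb}
\partial_tu(t,x)-\sup_{\alpha\in I}A^\alpha u(t,x)=0,
\end{equation}
where, for a truncation function $h$, the operators
\begin{equation}\label{eq-A}
\begin{aligned}
A^\alpha\psi(x):={}&b_\alpha(x)\cdot\nabla\psi(x)+\frac12\tr\big(Q_\alpha(x)\nabla^2\psi(x)\big)\\
&+\int_{y\neq0}\big(\psi(x+y)-\psi(x)-\nabla\psi(x)\cdot h(y)\big)\,\nu_\alpha(x,dy)
\end{aligned}
\end{equation}
act on the space variable.

This line of research began with Peng's $G$-Brownian motion \cite{peng}. Jumps with space homogeneous coefficients were treated by Hu \& Peng \cite{hu}, Neufeld \& Nutz \cite{nutz} and Denk, Kupper \& Nendel \cite{denk}. Hollender \cite{hol} allowed state-dependent coefficients under Lipschitz and moment assumptions. K\"uhn \cite[Theorem 3.3]{kuehn} removed these assumptions and admitted unbounded coefficients, subject to a growth condition on the symbols. Later, Criens \& Niemann \cite{cn} gave conditions for the continuity of $T_tf(x)$ in the case of bounded coefficients. Fuchs \& Nendel \cite{fn} derived the viscosity property for abstract monotone semigroups; their test functions must lie in the domain of the generator, so the generator still has to be identified.

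The proof in \cite{kuehn} has four parts: a Dynkin formula for stopped processes, a maximal inequality obtained by Fourier analysis, a computation of the generator which treats drift, diffusion and jumps separately, and Hollender's theorem \cite[Proposition 4.10]{hol} on evolution equations. We replace all four by a single short-time inequality, Proposition~\ref{prop-key}, which yields both the sub- and the supersolution property. It rests on the observation that \emph{upper} bounds for $A^\alpha\psi$ suffice, and that they are automatic at infinity if $\psi$ equals its maximum outside a ball. Apart from It\^o's formula, the proof is self-contained.

The tools themselves are known. Passing from the semigroup identity to viscosity inequalities is the usual dynamic programming argument, cf.\ \cite{fs,hol}. Dynkin's formula is applied to a bump function by Schilling \cite{rs-growth} and in \cite[Proposition 5.1]{kuehn}. Dynkin inequalities for sublinear semigroups appear in \cite{kuehn21}, and a supermartingale formulation for local operators is used in \cite{pcp}. The link between symbols and tightness, Lemma~\ref{lem-tight}, is L\'evy's truncation inequality, cf.\ \cite{rs-cons}. Our contribution is to combine these tools with the one-sided modification of the test function, which makes stopping unnecessary.

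One point of the statement needs care. The wording of \cite{kuehn} admits discontinuous truncation functions, and in that generality the theorem is false, see Example~\ref{exa-h}. We prove it for every continuous $h$, and for arbitrary $h$ under the compatibility condition \eqref{C5} below, which the original proof uses implicitly. In the remaining cases we prove the equation in a relaxed form.

Section~\ref{pre} fixes the notation, and Section~\ref{main} contains the statement of the theorem. In Section~\ref{app} we give an application and the counterexample. The short-time inequality is established in Section~\ref{key}, and the theorem is deduced from it in Section~\ref{proofs}. Two elementary facts about the coefficients are proved in the appendix.

\section{Preliminaries}\label{pre}

We write $B(x,r)$ for open balls, $C_b^k$ for the functions with bounded continuous derivatives of orders $0,\dots,k$, and $\|\psi\|_{(2)}:=\|\psi\|_\infty+\|\nabla\psi\|_\infty+\|\nabla^2\psi\|_\infty$. In $\limsup_{z\to x}$ and $\liminf_{z\to x}$ the point $z=x$ is included. A \emph{truncation function} is a bounded Borel map $h:\R^d\to\R^d$ with bounded support which agrees with the identity near $0$.

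Fix $h$, a non-empty set $I$ and L\'evy triplets $(b_\alpha(x),Q_\alpha(x),\nu_\alpha(x,dy))$, $\alpha\in I$, $x\in\R^d$. Thus $b_\alpha(x)\in\R^d$, the matrix $Q_\alpha(x)$ is symmetric and positive semidefinite, and $\nu_\alpha(x,\cdot)$ is a measure on $\R^d\setminus\{0\}$. As in \cite{kuehn}, we assume throughout that
\begin{equation}\label{eq-m}
m(x):=\sup_{\alpha\in I}\Big(|b_\alpha(x)|+|Q_\alpha(x)|+\int\min\{1,|y|^2\}\,\nu_\alpha(x,dy)\Big)\quad\text{is locally bounded.}
\end{equation}
The \emph{symbol} of $A^\alpha$ is
\begin{equation*}
q_\alpha(x,\xi):=-ib_\alpha(x)\cdot\xi+\frac12\xi\cdot Q_\alpha(x)\xi+\int\big(1-e^{iy\cdot\xi}+i\xi\cdot h(y)\big)\,\nu_\alpha(x,dy).
\end{equation*}
For $\psi\in C_b^2(\R^d)$, Taylor's formula gives
\begin{equation}\label{eq-taylor}
|A^\alpha\psi(z)|\le c_h\,m(z)\,\|\psi\|_{(2)},
\end{equation}
where $c_h$ depends only on $h$ and $d$. At a global maximum of $\psi$ each term in \eqref{eq-A} is non-positive, which is the \emph{maximum principle}
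\begin{equation}\label{eq-mp}
\psi(z)=\sup\psi\quad\Longrightarrow\quad A^\alpha\psi(z)\le0.
\end{equation}

Let $(X_t)_{t\ge0}$ be the canonical process on the Skorohod space $D([0,\infty),\R^d)$. For $\emptyset\ne J\subseteq I$, let $\mathfrak{Q}_x(J)$ be the set of laws $\P$ under which $X$ is a semimartingale with $X_0=x$ and absolutely continuous characteristics (relative to $h$) whose densities satisfy
\begin{equation*}
(b_s^\P,Q_s^\P,\nu_s^\P)\in\big\{(b_\alpha,Q_\alpha,\nu_\alpha)(X_s);\ \alpha\in J\big\}\qquad ds\times\P\text{-a.e.}
\end{equation*}
Denote by $A_s^\P$ the operator \eqref{eq-A} with coefficients $(b_s^\P,Q_s^\P,\nu_s^\P)$. It\^o's formula \cite[Theorem II.2.42]{js} states that for every $\psi\in C_b^2(\R^d)$
\begin{equation}\label{eq-ito}
M_s:=\psi(X_s)-\psi(x)-\int_0^sA_r^\P\psi(X_{r-})\,dr\quad\text{is a local $\P$-martingale.}
\end{equation}

\begin{defn}\label{def-visc}
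Let $u:[0,\infty)\times\R^d\to\R$ be continuous. A function $\varphi\in C_b^\infty([0,\infty)\times\R^d)$ \emph{touches $u$ from above} (resp.\ \emph{below}) at $(t,x)\in(0,\infty)\times\R^d$ if $\varphi(t,x)=u(t,x)$ and $\varphi\ge u$ (resp.\ $\varphi\le u$) everywhere. We call $u$ a \emph{viscosity solution} to \eqref{eq-hjb} if
\begin{equation*}
\partial_t\varphi(t,x)-\sup_{\alpha\in I}A^\alpha\varphi(t,x)
\end{equation*}
is $\le0$ whenever $\varphi$ touches $u$ from above at $(t,x)$, and $\ge0$ whenever $\varphi$ touches $u$ from below at $(t,x)$.
\end{defn}

In \cite[Definition 2.1]{kuehn} the second requirement is phrased as the subsolution property of $-u$. If the operator is reflected as well, this is our requirement. If it is not, one gets the weaker one with $\inf_\alpha$ in place of $\sup_\alpha$. Both readings are therefore covered.

\section{Main result}\label{main}

Let $\mathfrak{P}_x\subseteq\mathfrak{Q}_x(I)$, $x\in\R^d$, and define $T_t$ by \eqref{eq-T}. We use the following conditions. Equicontinuity always refers to a family indexed by $\alpha\in I$ and is required at each point of $\R^d$.
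\begin{enumerate}[label=\upshape(C\arabic*),ref=C\arabic*]
\item\label{C1} There is a convex cone $\mathcal{H}$ of bounded functions, containing the constants, on which $(T_t)_{t\ge0}$ is a sublinear Markov semigroup, i.\,e.\ $T_t\mathcal{H}\subseteq\mathcal{H}$ and $T_{s+t}=T_sT_t$ on $\mathcal{H}$.
\item\label{C2} For all $x\in\R^d$ and $\alpha\in I$ there is $\P^\alpha\in\mathfrak{P}_x$ with differential characteristics $(b_\alpha,Q_\alpha,\nu_\alpha)(X_{s-})$.
\item\label{C3} The families $b_\alpha$ and $Q_\alpha$ are equicontinuous.
\item\label{C4} The family $x\mapsto\int g(y)\,\nu_\alpha(x,dy)$ is equicontinuous for each $g\in C_b^1(\R^d)$ with $|g(y)|\le\min\{1,|y|^2\}$.
\item\label{C5} The family $x\mapsto\int(h-h_0)(y)\,\nu_\alpha(x,dy)$ is equicontinuous for some smooth truncation function $h_0$.
\end{enumerate}
Condition \eqref{C5} follows from \eqref{C4} if $h$ is continuous, see Lemma~\ref{lem-equi}. It holds for every $h$ if the L\'evy measures do not depend on $x$.

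\begin{thm}\label{thm-main}
Assume \eqref{eq-m}, \eqref{C1}, \eqref{C2} and one of the following conditions.
\begin{enumerate}[label=\upshape(A\arabic*),ref=A\arabic*]
\item\label{A1} $\displaystyle\lim_{r\to\infty}\sup_{|z-x|\le r}\sup_{|\xi|\le1/r}\sup_{\alpha\in I}|q_\alpha(z,\xi)|=0$ for all $x\in\R^d$.
\item\label{A2} $\displaystyle\sup_{x\in\R^d}m(x)<\infty$.
\item\label{A3} $\displaystyle\lim_{R\to\infty}\sup_{|z-x|\le1}\sup_{\alpha\in I}\nu_\alpha(z,\{|y|\ge R\})=0$ for all $x\in\R^d$.
\end{enumerate}
Let $f\in\mathcal{H}$ be such that $u(t,x):=T_tf(x)$ is continuous.
\begin{enumerate}[label=\upshape(\roman*)]
\item If \eqref{C3} and \eqref{C4} hold and $h$ is continuous, or more generally if \eqref{C3}--\eqref{C5} hold, then $u$ is a viscosity solution to \eqref{eq-hjb} with $u(0,\cdot)=f$.
\item For arbitrary $h$, and without any continuity of the coefficients,
\begin{align}
\partial_t\varphi(t,x)&\le\limsup_{z\to x}\,\sup_{\alpha\in I}A^\alpha\varphi(t,z)&&\text{if $\varphi$ touches $u$ from above at $(t,x)$,}\label{eq-sub}\\
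\partial_t\varphi(t,x)&\ge\sup_{\alpha\in I}\,\liminf_{z\to x}A^\alpha\varphi(t,z)&&\text{if $\varphi$ touches $u$ from below at $(t,x)$.}\label{eq-super}
\end{align}
\end{enumerate}
\end{thm}

Part (i) under \eqref{A1} or \eqref{A2} is \cite[Theorem 3.3]{kuehn}. There the equicontinuity in \eqref{C3} and \eqref{C4} is assumed to be uniform, on compact sets in case \eqref{A1} and on $\R^d$ in case \eqref{A2}. Condition \eqref{C5} is not listed there. It enters in Step 2 of the proof of \cite[Lemma 6.1]{kuehn}, where \eqref{C4} is applied to the integrand of \eqref{eq-A}, which contains $h$.

\begin{rem}
\begin{enumerate}[label=\upshape(\roman*)]
\item Condition \eqref{A1} implies \eqref{A3}, see Lemma~\ref{lem-tight}. The converse fails: $b_\alpha(x)=x$, $Q_\alpha=0$, $\nu_\alpha=0$ satisfies \eqref{A3}, but neither \eqref{A1} nor \eqref{A2}.
\item In control theory one usually localizes by applying the dynamic programming principle at the exit time from a small ball. This is not available here, because \eqref{C1} concerns deterministic times only and the sets $\mathfrak{P}_x$ need not be stable under conditioning. We localize the test function instead.
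\end{enumerate}
\end{rem}

\section{An application and a counterexample}\label{app}

Since \eqref{A3} is local in the state variable, the growth of the coefficients plays no role in the following situations.

\begin{cor}\label{cor}
Assume \eqref{eq-m} and \eqref{C1}--\eqref{C5}, and let $f\in\mathcal{H}$ be such that $u(t,x):=T_tf(x)$ is continuous. Then $u$ is a viscosity solution to \eqref{eq-hjb} in both of the following cases:
\begin{enumerate}[label=\upshape(\roman*)]
\item $I$ is finite;
\item $\nu_\alpha(x,B)=\hat\nu_\alpha(\{y;\ \sigma(x)y\in B\})$ for a locally bounded matrix-valued function $\sigma$ and L\'evy measures $\hat\nu_\alpha$ with $\lim_{R\to\infty}\sup_\alpha\hat\nu_\alpha(\{|y|\ge R\})=0$.
\end{enumerate}
\end{cor}

The first case includes classical Markov semigroups, and the second arises from L\'evy-driven stochastic differential equations. Next we show that \eqref{C5} cannot be omitted from Theorem~\ref{thm-main}(i).

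\begin{exa}\label{exa-h}
Let $d=1$, let $I$ be a singleton, and set
\begin{equation*}
h(y)=y\I_{[-1,1]}(y),\qquad b=1,\qquad Q=0,\qquad\nu(x,\cdot)=\delta_{a(x)},\qquad a(x):=1+\min\{|x|,1\}.
\end{equation*}
Then \eqref{A2} holds, and \eqref{C3} and \eqref{C4} hold uniformly on $\R$. Consider the Markov process $Y^x$ which starts at $x$, moves to the right at unit speed, and jumps from $z$ to $z+a(z)$ at the times of a Poisson process of rate one. Its first characteristic has density $1+h(a(Y^x_{s-}))=1+\I_{\{Y^x_{s-}=0\}}$. The paths are strictly increasing, so this equals $1$ for almost all $s$. If $\mathfrak{P}_x$ consists of the law of $Y^x$, then \eqref{C2} holds, and \eqref{C1} holds on the bounded Borel functions.

Take a smooth $f\ge0$ with support in $(0,\frac12)$ and $t>0$ with $f'(t)>0$. The function $u(s,x)=\E f(Y_s^x)$ is continuous by dominated convergence. For $x\ge-\frac12$ the process stays beyond the support of $f$ after its first jump, and so $u(s,x)=e^{-s}f(x+s)$. For a smooth $\theta$ with $\I_{[-1/4,\infty)}\le\theta\le\I_{[-1/2,\infty)}$, the function
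\begin{equation*}
\varphi(s,x):=\theta(x)e^{-s}f(x+s)+(1-\theta(x))\|f\|_\infty
\end{equation*}
touches $u$ from above at $(t,0)$. As $h(a(0))=1$, the first-order terms of $A\varphi(t,0)$ cancel, and $A\varphi(t,0)=\varphi(t,1)-\varphi(t,0)=-e^{-t}f(t)$. Hence
\begin{equation*}
\partial_t\varphi(t,0)-A\varphi(t,0)=e^{-t}f'(t)>0,
\end{equation*}
and $u$ is not a viscosity solution.
\end{exa}

\section{A short-time inequality for sublinear expectations}\label{key}

In this section we fix $\emptyset\neq J\subseteq I$ and write $G\psi:=\sup_{\alpha\in J}A^\alpha\psi$. By \eqref{eq-taylor} and \eqref{eq-mp}, every $\psi\in C_b^2(\R^d)$ satisfies
\begin{equation}\label{eq-flat}
\psi=\sup\psi\ \text{ outside a ball}\quad\Longrightarrow\quad G\psi\ \text{ is bounded above on }\R^d.
\end{equation}
An upper bound is all that the following form of Dynkin's formula requires.

\begin{lem}[Dynkin inequality]\label{lem-dynkin}
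If $\psi\in C_b^2(\R^d)$ and $g\in C_b(\R^d)$ satisfy $G\psi\le g$, then
\begin{equation*}
\E_\P\psi(X_s)\le\psi(x)+\int_0^s\E_\P g(X_r)\,dr\qquad\text{for all }s\ge0,\ \P\in\mathfrak{Q}_x(J).
\end{equation*}
\end{lem}

\begin{proof}
For almost all $(r,\omega)$ we have $X_{r-}=X_r$ and $A_r^\P\psi(X_r)\le G\psi(X_r)\le g(X_r)$. The local martingale \eqref{eq-ito} therefore satisfies
\begin{equation*}
M_s\ge\psi(X_s)-\psi(x)-\int_0^sg(X_r)\,dr.
\end{equation*}
In particular, it is bounded below on bounded time intervals, and Fatou's lemma gives $\E_\P M_s\le0$.
\end{proof}

\begin{prop}\label{prop-key}
Assume \eqref{A2} or \eqref{A3}. Let $\varphi\in C_b^\infty([0,\infty)\times\R^d)$ and $(t,x)\in(0,\infty)\times\R^d$ be such that
\begin{equation*}
\limsup_{z\to x}G\varphi(t,z)<\partial_t\varphi(t,x).
\end{equation*}
Then, for all sufficiently small $s>0$,
\begin{equation*}
\sup_{\P\in\mathfrak{Q}_x(J)}\E_\P\varphi(t-s,X_s)<\varphi(t,x).
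\end{equation*}
\end{prop}

\begin{proof}
Put $\phi:=\varphi(t,\cdot)$ and choose $c,c'$ with $\limsup_{z\to x}G\phi(z)<c<c'<\partial_t\varphi(t,x)$. For $r>0$ let $\rho_r:\R^d\to[0,1]$ be a smooth function which equals $0$ on $B(x,r)$ and $1$ outside $B(x,2r)$.

\textbf{Step 1: There is $\psi\in C_b^2(\R^d)$ with $\psi\ge\phi$ and $\psi(x)=\phi(x)$ such that $G\psi$ is bounded above and $G\psi\le c$ near $x$.} Under \eqref{A2} we can take $\psi:=\phi$, by \eqref{eq-taylor}. Under \eqref{A3} we take
\begin{equation*}
\psi:=\phi+(\|\phi\|_\infty-\phi)\,\rho_{R+1}.
\end{equation*}
Then $G\psi$ is bounded above by \eqref{eq-flat}. If $|z-x|\le1$, then $\psi-\phi$ vanishes on $B(z,R)$, and so
\begin{equation*}
A^\alpha\psi(z)-A^\alpha\phi(z)=\int(\psi-\phi)(z+y)\,\nu_\alpha(z,dy)\le2\|\phi\|_\infty\,\nu_\alpha(z,\{|y|\ge R\}).
\end{equation*}
By \eqref{A3}, we get $G\psi\le c$ near $x$ once $R$ is large enough.

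\textbf{Step 2: Conclusion.} Choose $\delta>0$ such that $G\psi\le c$ and $\partial_t\varphi(t,\cdot)\ge c'$ on $B(x,2\delta)$, and set $\rho:=\rho_\delta$. Outside this ball $\rho$ equals its maximum $1$. By \eqref{eq-flat} and Step 1, there is therefore a constant $K>0$ such that, everywhere,
\begin{equation*}
G\rho\le K,\qquad G\psi\le c+K\rho,\qquad-\partial_t\varphi(t,\cdot)\le-c'+K\rho,\qquad\partial_t^2\varphi\le K.
\end{equation*}
Let $\P\in\mathfrak{Q}_x(J)$ and $0\le s\le t$. Lemma~\ref{lem-dynkin}, applied first to $\rho$ and then to $\psi$, gives
\begin{equation*}
\E_\P\rho(X_s)\le Ks,\qquad\E_\P\psi(X_s)\le\varphi(t,x)+cs+\tfrac12K^2s^2.
\end{equation*}
By Taylor's formula in time, $\varphi(t-s,\cdot)\le\psi-c's+Ks\rho+\frac12Ks^2$. Consequently,
\begin{equation*}
\E_\P\varphi(t-s,X_s)\le\varphi(t,x)-(c'-c)s+\tfrac12(3K^2+K)s^2.
\end{equation*}
The constants do not depend on $\P$, and the assertion follows.
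\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since \eqref{A1} implies \eqref{A3} by Lemma~\ref{lem-tight}, Proposition~\ref{prop-key} applies in all three cases. We have $u(0,\cdot)=f$, and \eqref{C1} gives
\begin{equation}\label{eq-dpp}
u(t,x)=\sup_{\P\in\mathfrak{P}_x}\E_\P u(t-s,X_s),\qquad0\le s\le t.
\end{equation}

If $\varphi$ touches $u$ from above at $(t,x)$, then \eqref{eq-dpp} shows that
\begin{equation*}
\sup_{\P\in\mathfrak{P}_x}\E_\P\varphi(t-s,X_s)\ge\varphi(t,x),\qquad0\le s\le t.
\end{equation*}
Hence the hypothesis of Proposition~\ref{prop-key} fails for $\varphi$ and $J=I$. This is \eqref{eq-sub}.

If $\varphi$ touches $u$ from below at $(t,x)$, fix $\alpha\in I$. The law $\P^\alpha$ from \eqref{C2} belongs to $\mathfrak{Q}_x(\{\alpha\})$, and \eqref{eq-dpp} shows that
\begin{equation*}
\E_{\P^\alpha}(-\varphi)(t-s,X_s)\ge-\varphi(t,x),\qquad0\le s\le t.
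\end{equation*}
Hence the hypothesis of Proposition~\ref{prop-key} fails for $-\varphi$ and $J=\{\alpha\}$, that is, $\partial_t\varphi(t,x)\ge\liminf_{z\to x}A^\alpha\varphi(t,z)$. This is \eqref{eq-super}, and (ii) is proved.

Under the assumptions of (i), the family $A^\alpha\varphi(t,\cdot)$ is equicontinuous by Lemma~\ref{lem-equi}. Each member of the family and its supremum are then continuous, so the right-hand sides of \eqref{eq-sub} and \eqref{eq-super} both equal $\sup_\alpha A^\alpha\varphi(t,x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to check \eqref{A3}. In case (i), take a smooth non-decreasing $\theta$ with $\I_{[2,\infty)}\le\theta\le\I_{[1,\infty)}$. For $R\ge1$ the functions $z\mapsto\int\theta(|y|/R)\,\nu_\alpha(z,dy)$ are continuous by \eqref{C4} and dominate $\nu_\alpha(z,\{|y|\ge2R\})$. They decrease to $0$ as $R\to\infty$, and the convergence is locally uniform by Dini's theorem. In case (ii), if $L>0$ bounds the operator norm of $\sigma(z)$ for $|z-x|\le1$, then $\nu_\alpha(z,\{|y|\ge R\})\le\hat\nu_\alpha(\{|y|\ge R/L\})$ for these $z$.
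\end{proof}

\appendix
\section{}

\begin{lem}\label{lem-tight}
Condition \eqref{A1} implies \eqref{A3}.
\end{lem}

\begin{proof}
We have $\int(1-\cos(y\cdot\xi))\,\nu_\alpha(z,dy)\le\operatorname{Re}q_\alpha(z,\xi)$. Average this over $\xi=ve_j$, $0\le v\le1/r$, where $e_j$ is the $j$-th unit vector. Since
\begin{equation*}
r\int_0^{1/r}(1-\cos(vy_j))\,dv=1-\frac{\sin(y_j/r)}{y_j/r}\ge\frac12\qquad\text{for }|y_j|\ge2r,
\end{equation*}
summing over $j$ yields $\nu_\alpha(z,\{|y|\ge2\sqrt d\,r\})\le2d\sup_{|\xi|\le1/r}|q_\alpha(z,\xi)|$.
\end{proof}

\begin{lem}\label{lem-equi}
\begin{enumerate}[label=\upshape(\roman*)]
\item If $h$ is continuous, then \eqref{C4} implies \eqref{C5}.
\item Under \eqref{C3}--\eqref{C5} the family $A^\alpha\psi$ is equicontinuous for every $\psi\in C_b^\infty(\R^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For any smooth truncation function $h_0$, the difference $k:=h-h_0$ is continuous with compact support in $\R^d\setminus\{0\}$. Mollifying $k$ gives smooth compactly supported $k_n$, vanishing near $0$, with $|k-k_n|(y)\le n^{-1}\min\{1,|y|^2\}$. Condition \eqref{C4} applies to a positive multiple of each component of $k_n$, and $|\int(k-k_n)\,d\nu_\alpha(z,\cdot)|\le m(z)/n$. Now \eqref{C5} follows from \eqref{eq-m}.

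(ii) Fix $x$ and let $\psi_z:=\psi(\cdot+x-z)$, so that $\psi_x=\psi$. By \eqref{eq-taylor} and \eqref{eq-m},
\begin{equation*}
\sup_{\alpha\in I}|A^\alpha\psi(z)-A^\alpha\psi_z(z)|\le c_h\,m(z)\,\|\psi-\psi_z\|_{(2)}\xrightarrow{z\to x}0.
\end{equation*}
With $g(y):=\psi(x+y)-\psi(x)-\nabla\psi(x)\cdot h_0(y)$ we have
\begin{equation*}
A^\alpha\psi_z(z)=\Big(b_\alpha(z)-\int(h-h_0)\,d\nu_\alpha(z,\cdot)\Big)\cdot\nabla\psi(x)+\frac12\tr\big(Q_\alpha(z)\nabla^2\psi(x)\big)+\int g\,d\nu_\alpha(z,\cdot).
\end{equation*}
As $g\in C_b^1(\R^d)$ and $|g(y)|\le C\min\{1,|y|^2\}$ for some constant $C$, the right-hand side is equicontinuous in $z$ by \eqref{C3}--\eqref{C5}.
\end{proof}

\end{document}
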